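\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{glem}[subsection]{Genus Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\co}{\mathcal O}
\newcommand{\bfp}{\mathbf P}
\newcommand{\bfq}{\mathbf Q}
\newcommand{\sm}{_{\mathrm{sm}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1}}

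\begin{document}

\begin{center}
{\bf MODULI OF FIBERED SURFACES BY A GENUS COUNT}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, the ground field is $\bfq$, families are finitely presented, and
finite morphisms of stacks are understood to be representable.

\subsection{The problem}
Let $\M=\overline{\M}_{\gamma,\nu}$ be the stack of stable $\nu$-pointed
curves of genus $\gamma$, let $M$ be its coarse moduli space, and fix an ample
line bundle $H$ on $M$. A surface fibered in such curves over a curve $C$ is a
morphism $C\to\M$. When $C$ degenerates, the composite $C\to M$ has a limit
among Kontsevich's stable maps, but the limit need not lift to $\M$.

Abramovich and Vistoli \cite{AV1} repaired this by letting the base curve
acquire stabilizers at its nodes. Their main theorem says that the resulting
\emph{stable fibered surfaces} of genus $g$ and degree $d$ form a proper
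Deligne--Mumford stack with projective coarse moduli space, in which the
balanced ones are open and closed. We give a short proof of the whole
statement (Theorem~\ref{main}), unbalanced objects included.

\subsection{Our approach}
Fix a stable map $f\colon C\to M$. The stacky base curve $\C$ of a fibered
surface over $f$ is finite over $\Y=C\times_M\M$, so it is just a sheaf of
algebras on $\Y$. We drop the requirements that $\C$ be nodal and that its
stabilizers sit at the nodes. We ask only that $\C$ be reduced, generically a
scheme, with coarse space $C$, and call such a $\C$ a \emph{model} of $f$.
Models are parametrized by linear algebra, and their limits are
normalizations.

One number picks out the fibered surfaces among the models. To see why, think
of a reduced double cover $D$ of a nodal curve $C$. It satisfies
$\chi(\co_D)\le 2\chi(\co_C)$, with equality exactly when $D$ is nodal and
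\'etale over the smooth locus $C\sm$. Equality survives in flat limits. The
genus lemma (\ref{genus}) is the same inequality for $D=\C\times_\M Z$, where
$Z\to\M$ is a fixed finite flat cover by a scheme. We use it three times: it
makes fibered surfaces open among models, which gives algebraicity; it makes
them closed, which gives the valuative criterion; and it fixes $\chi(\co_D)$,
which gives boundedness.

\subsection{Comparison with earlier proofs}
The proof in \cite{AV1}, extended to other targets in \cite{AV2}, checks
Artin's criteria, and so needs an algebraization theorem and an obstruction
theory. It builds limits with a purity lemma, treating smooth points, new
nodes and persistent nodes in turn. Boundedness is a further construction.

The later proofs of Olsson \cite{O1} and Abramovich--Olsson--Vistoli
\cite{AOV} treat balanced curves. They rest on a construction of the stack of
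twisted curves by logarithmic geometry, on the algebraicity of Hom stacks
(see \cite{O2}), and on separate arguments for boundedness and for limits.
Abramovich, Graber, Olsson and Tseng \cite{AGOT} describe twisted stable maps
to quotient stacks through Hilbert schemes, but for a general quotient they
take existence and boundedness from \cite{AV2}.

The proof below uses no deformation theory, purity theorem, logarithmic
structure, Hom stack or moduli of twisted curves. It applies word for word
when $\M$ is any connected proper Deligne--Mumford quotient stack over $\bfq$
with projective coarse space. We do not treat marked points on the base curve
or positive characteristic, which are covered by \cite{AV2,AOV} and lie
outside the theorem of \cite{AV1}.

\subsection{Results we quote}
The stack $\M$ is a connected proper Deligne--Mumford quotient stack and $M$
is projective \cite{DM,Kn}. Beyond this and standard foundations, we use five
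facts. None of them involves twisted curves.

\begin{enumerate}
\item[(A)] Stable maps to $M$ of genus $g$ and $H$-degree $d$ form a proper
Deligne--Mumford stack $\K$, with projective coarse space $\mathbf K$
\cite{BM,FP}.

\item[(B)] A separated Deligne--Mumford stack of finite type over a noetherian
$\bfq$-scheme has a coarse space, compatible with base change. The projection
$\pi$ is a proper homeomorphism, \'etale locally of the form
$[V/\Gamma]\to V/\Gamma$ with $\Gamma$ finite. Hence $\pi_*$ is exact on
quasicoherent sheaves, and some positive power of any line bundle descends
(\cite{KM}, \cite[Chapter~11]{O3}, \cite[Lemma~3.2]{KV}).

\item[(C)] A separated Deligne--Mumford quotient stack of finite type over a
field, with quasi-projective coarse space, receives a finite flat surjection
from a scheme. This is \cite[Theorem~2.1]{KV}, a short Bertini argument.

\item[(D)] Vector bundles on $\bfp^1$ form an algebraic stack $\Bun$, locally
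of finite type, with affine diagonal \cite[4.6.2.1]{LMB}. If $T$ is
noetherian, $F$ is a coherent sheaf and $G$ a vector bundle on $\bfp^1_T$,
then $T'\mapsto\Hom(F_{T'},G_{T'})$ is represented by a scheme affine and of
finite type over $T$ \cite[III, 7.7.8]{EGA}.

\item[(E)] A smooth curve over an algebraically closed field of
characteristic $0$ has finitely many finite \'etale covers of each degree
\cite[XIII, 2.12]{SGA1}.
\end{enumerate}

\subsection{Acknowledgements}
Several ideas are borrowed. Our models are \emph{branchvarieties} in the sense
of Alexeev and Knutson \cite{AK}. Taking limits by normalization, and
Lemma~\ref{algebra}, come from their paper. Lieblich \cite{Li} extended their
theory to stacks, parametrizing algebra structures on sheaves and using a flat
cover of the target for boundedness. We prove directly the cases we need. The
wish for a Quot-type construction is expressed in \cite[\S1.5]{AV2}.

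The genus lemma combines the usual Riemann--Roch computation on an orbifold
curve \cite[\S7.2]{AGV} with the Milnor number $2\delta-r+1$ of a curve
singularity \cite{BG}. Controlling the reduction of a cover by a genus count
is familiar from the lifting problem, as in \cite{GM}. The contribution of
this note is the observation that such a count cuts out fibered surfaces as an
open and closed family of branchvarieties. We know of no earlier source for
it.

\section{The genus lemma}

By (C), fix a finite flat surjection $p\colon Z\to\M$ from a scheme, of degree
$n$. The map $Z\to M$ is proper and quasi-finite, hence finite, so $H$ is
ample on $Z$. Put $E=p_*\co_Z$, a vector bundle of rank $n$ on $\M$. By (B),
fix $N>0$ and a line bundle $\Lambda$ on $M$ which pulls back to
$(\det E)^{\otimes N}$. Pullbacks of a sheaf are usually denoted by the same
letter.

\begin{lem}\label{regular}
Let $x$ be a geometric point of $\M$ and $\Gamma\subset\Aut(x)$ a subgroup.
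The fiber $E_x$ is a multiple of the regular representation of\/ $\Gamma$.
\end{lem}

\begin{proof}
The fiber is the ring of the finite scheme $Z\times_\M x$. The points of this
scheme are pairs $(z,\ \alpha\colon p(z)\simeq x)$, and $\Gamma$ permutes them
freely. So it permutes the local factors of the ring freely.
\end{proof}

\begin{dfn}
Let $f\colon C\to M$ be a stable map of genus $g$ over an algebraically closed
field $k$. A \emph{model} of $f$ is a finite morphism
$\C\to\Y=C\times_M\M$ such that, with $\pi\colon\C\to C$ the projection:
\begin{enumerate}
\item[(M1)] $\C$ is reduced;
\item[(M2)] $\co_C\to\pi_*\co_\C$ is an isomorphism;
\item[(M3)] only finitely many points of $\C$ have nontrivial stabilizer.
\end{enumerate}
\end{dfn}

Since $\pi$ is proper and quasi-finite, (M2) says that $C$ is the coarse space
of $\C$. In particular $\pi$ is an isomorphism wherever the stabilizers are
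trivial. We put
\[
D=\C\times_\M Z .
\]
This is a scheme finite over $C$, possibly nonreduced. The direct image of
$\co_D$ on $\C$ is $E$.

\begin{glem}\label{genus}
Every model satisfies
\begin{equation}\label{ineq}
\chi(\co_D)\ \le\ n(1-g)+\tfrac1N\deg f^*\Lambda .
\end{equation}
Equality holds if and only if $\C$ is nodal and $\pi$ is an isomorphism over
$C\sm$.
\end{glem}

\begin{proof}
For a closed point $c\in C$, put $C_c=\spec\widehat\co_{C,c}$ and write
$\C\times_CC_c=[V_c/\Gamma_c]$. Here $V_c$ is a reduced complete curve germ,
$\Gamma_c$ is the stabilizer, and $V_c/\Gamma_c=C_c$. As $\C\to\M$ is
representable, Lemma~\ref{regular} applies to $\Gamma_c$ and its subgroups.

For a reduced curve germ $V$ with normalization $\widetilde V$, let $r(V)$ be
the number of branches, and put
\[
\delta(V)=\dim_k\co_{\widetilde V}/\co_V,\qquad \kappa(V)=2\delta(V)-r(V).
\]
We shall prove that
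\begin{equation}\label{defect}
n(1-g)+\tfrac1N\deg f^*\Lambda-\chi(\co_D)=\frac n2\sum_c\epsilon_c,
\qquad
\epsilon_c=\frac{\kappa(V_c)}{|\Gamma_c|}-\kappa(C_c).
\end{equation}

\step{Step 1: normalizing.}
Let $\widetilde\C$ be the normalization of $\C$. Its coarse space is the
normalization $\widetilde C$ of $C$. Let $F$ be the direct image on
$\widetilde C$ of $E|_{\widetilde\C}$, a vector bundle of rank $n$. On $C$,
the inclusion of $\pi_*E$ in the direct image of $F$ has cokernel
$\bigoplus_c(E\otimes\co_{\widetilde V_c}/\co_{V_c})^{\Gamma_c}$.

For any representation $Q$ of $\Gamma_c$, Lemma~\ref{regular} gives
$\dim(E_c\otimes Q)^{\Gamma_c}=n\dim Q/|\Gamma_c|$. Filtering
$\co_{\widetilde V_c}/\co_{V_c}$ by powers of the maximal ideal, and using
Riemann--Roch on $\widetilde C$, we get
\begin{equation}\label{one}
\chi(\co_D)=\chi(F)-n\sum_c\frac{\delta(V_c)}{|\Gamma_c|},
\qquad
\chi(F)=\deg F+n\Bigl(1-g+\sum_c\delta(C_c)\Bigr).
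\end{equation}

\step{Step 2: the degree of $F$.}
A point $b\in\widetilde C$ over $c$ is a $\Gamma_c$-orbit of branches of
$V_c$. Let $e=e_b$ be the order of the stabilizer of one of these branches.
Counting orbits gives $\sum_{b\mapsto c}1/e_b=r(V_c)/|\Gamma_c|$.

By (M3) this stabilizer acts faithfully on the branch, so formally at $b$ the
stack $\widetilde\C$ is $[\spec k[[z]]/\mu_e]$ with the standard action. By
Lemma~\ref{regular}, $E$ has a basis of eigenvectors $v_1,\dots,v_n$ over
$k[[z]]$ in which each character of $\mu_e$ occurs $n/e$ times. Hence $F$ has
a basis $z^{j_1}v_1,\dots,z^{j_n}v_n$ over $k[[z^e]]$, in which each exponent
$0,\dots,e-1$ occurs $n/e$ times.

Thus $\det F\to\det E$ vanishes to order $n(e-1)/2$ in $z$. Its $N$-th power
descends to a map $(\det F)^{\otimes N}\to\Lambda$ on $\widetilde C$, which
vanishes to order $Nn(e-1)/2e$ at $b$. Therefore
\begin{equation}\label{two}
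\tfrac1N\deg f^*\Lambda-\deg F=\frac n2\sum_b\Bigl(1-\frac1{e_b}\Bigr)
=\frac n2\sum_c\Bigl(r(C_c)-\frac{r(V_c)}{|\Gamma_c|}\Bigr).
\end{equation}
Equations \eqref{one} and \eqref{two} give \eqref{defect}.

\step{Step 3: the local terms.}
The ring $\co_V$ lies in the ring of functions on $\widetilde V$ which take
the same value at all $r$ closed points. So $\delta\ge r-1$, and
$\kappa\ge r-2\ge-1$. If $r\ge2$ then $\kappa\ge0$, with equality exactly when
$r=2$ and the two rings coincide, that is, when $V$ is a node.

If $c$ is smooth, then $\kappa(C_c)=-1$, so
$\epsilon_c\ge1-1/|\Gamma_c|$. This is positive unless $\Gamma_c$ is trivial,
in which case $V_c=C_c$ and $\epsilon_c=0$. If $c$ is a node, then
$\kappa(C_c)=0$ and $r(V_c)\ge2$. So $\epsilon_c\ge0$, with equality exactly
when $V_c$ is a node.
\end{proof}

\section{Fibered surfaces and families of models}

In \cite[\S4]{AV1} fibered surfaces are described both by atlases and by
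stacks, and the two descriptions are used interchangeably. We take the second
as the definition.

\begin{dfn}
A \emph{stable fibered surface} over a scheme $T$ is a proper flat
Deligne--Mumford stack $\C\to T$, whose geometric fibers are connected nodal
curves, with a representable morphism $\C\to\M$, such that:
\begin{enumerate}
\item the induced map of coarse spaces $f\colon C\to M$ is an object of
$\K(T)$;
\item $\pi\colon\C\to C$ is an isomorphism over the smooth locus $C\sm$ of
$C\to T$.
\end{enumerate}
The surface itself is the pullback to $\C$ of the universal curve. Arrows are
cartesian diagrams over $\M$, taken up to $2$-isomorphism. We write
$\F=\F^d_g(\gamma,\nu)$ for this category.

In a geometric fiber, a point with nontrivial stabilizer lies over a node of
$C$, and so is a node. The stabilizer preserves its two branches, because the
quotient has two. It acts faithfully on each branch by (2), hence by a
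faithful character on each tangent line. The fibered surface is
\emph{balanced} if these two characters are always inverse to each other.
\end{dfn}

\begin{dfn}
Let $f\colon C\to M$ be an object of $\K(T)$. A \emph{premodel} of $f$ is a
finite, finitely presented morphism $\C\to\Y=C\times_M\M$ with $\C$ flat over
$T$. It is a \emph{model} if its geometric fibers are models. Let $\R$ be the
category of stable maps equipped with a model.
\end{dfn}

A premodel is a quasicoherent sheaf of algebras on $\Y$. Such sheaves satisfy
descent, so $\R$ is a stack over $\K$. For any premodel, the scheme
$D=\C\times_\M Z$ is finite over $C$ and flat over $T$.

\begin{lem}\label{open}
Given a premodel over $T$, the points whose geometric fibers are models form
an open subset of $T$. Over this subset, $C$ is the coarse space of $\C$.
\end{lem}

\begin{proof}
Condition (M1) is open because $\C\to T$ is proper and flat
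\cite[IV, 12.1.1]{EGA}. The points with nontrivial stabilizer have closed
image in $C$, so (M3) is open by semicontinuity of fiber dimension.

The trace divided by $n$ splits $\co_\M\to E$. So $\pi_*\co_\C$ is a direct
summand of the direct image of $\co_D$, compatibly with base change. In
particular it is finitely presented and flat over $T$. By Nakayama's lemma, if
$\co_C\to\pi_*\co_\C$ is an isomorphism on one fiber, it is an isomorphism
over a neighborhood in $T$.
\end{proof}

\begin{prp}\label{clopen}
The category $\F$ is equivalent to the open and closed substack of $\R$ on
which \eqref{ineq} is an equality.
\end{prp}

\begin{proof}
Both sides of \eqref{ineq} are locally constant in families, so this substack
is open and closed.

For a stable fibered surface, $\C\to\Y$ is representable, proper and
quasi-finite, hence finite. It is a model, and equality holds by the genus
lemma. Conversely, take a model for which equality holds. By the genus lemma
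its geometric fibers are nodal, with trivial stabilizers over $C\sm$. So
$\pi^{-1}(C\sm)$ is an algebraic space, and equals $C\sm$ by
Lemma~\ref{open}. The morphism $\C\to\Y\to\M$ is representable, so we have a
stable fibered surface.

On both sides, an arrow is an arrow of stable maps together with an
isomorphism of the corresponding $\co_\Y$-algebras.
\end{proof}

\section{The stack of fibered surfaces}

\begin{thm}[Abramovich--Vistoli]\label{main}
The category $\F^d_g(\gamma,\nu)$ is a Deligne--Mumford stack, proper over
$\bfq$, and its coarse moduli space is projective. The balanced fibered
surfaces form an open and closed substack.
\end{thm}

We prove algebraicity in this section and the valuative criterion in
Section~\ref{s:val}. Section~\ref{s:bound} completes the proof of the first
assertion, and Section~\ref{s:bal} proves the second.

\subsection{Projecting to a line}\label{setup}
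We work \'etale locally on $\K$. Cover $\K$ by finitely many \'etale maps
$S\to\K$, with $S$ connected, affine and of finite type, such that the curve
$C\to S$ has a finite $S$-morphism
\[
\phi\colon C\to\bfp^1_S .
\]
To find $\phi$ near a closed point of $S$, take a high power $L$ of a
relatively ample bundle. Choose two sections of $L$ on the fiber without
common zeros, lift them, and shrink $S$. Thus $L=\phi^*\co(1)$.

Fix one such $S$, and put $\F_S=\F\times_\K S$. For a premodel over an
$S$-scheme $T$, let $B$ be the direct image of $\co_D$ on $\bfp^1_T$. It is
flat over $T$. For a model, its geometric fibers $\phi_*\pi_*E$ are torsion
free, by (M1) and (M2). So for a model $B$ is a vector bundle.

\begin{prp}\label{algebraic}
The morphism $\F_S\to\Bun\times S$ defined by $B$ is an open immersion
followed by an affine morphism of finite type. In particular $\F_S$ is an
algebraic stack, locally of finite type, with affine diagonal.
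\end{prp}

\begin{proof}
Let $\A$ be the stack over $S$ of premodels for which $B$ is a vector bundle.
By Lemma~\ref{open} and Proposition~\ref{clopen}, $\F_S$ is open in $\A$. We
show that $\A\to\Bun\times S$ is affine and of finite type.

Put $W_0=C\times_MZ$, $W_1=W_0\times_\Y W_0$ and $W_2=W_1\times_\Y W_0$. These
are schemes finite over $\bfp^1_S$, and we regard sheaves on them as sheaves
on $\bfp^1_S$. The morphism $W_0\to\Y$ is finite, flat and surjective.

Let $B$ be a vector bundle on $\bfp^1_T$, with $T$ a noetherian $S$-scheme,
and base change the $W_i$ to $T$. By flat descent, a premodel giving rise to
$B$ consists of:
\begin{enumerate}
\item homomorphisms $B\otimes B\to B$ and $\co_{W_0}\to B$ which make $B$ a
commutative $\co_{W_0}$-algebra;
\item mutually inverse homomorphisms of $\co_{W_1}$-algebras between the two
pullbacks of $B$ to $W_1$, satisfying the cocycle condition on $W_2$.
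\end{enumerate}
Given (1), the pullbacks of $B$ to $W_1$ and $W_2$ are vector bundles on
$\bfp^1_T$, because the projections $W_i\to W_0$ are finite and flat.

So at each of the two stages we choose finitely many homomorphisms from
coherent sheaves to vector bundles on the projective line, and require
finitely many other such homomorphisms to vanish. By (D), the choices are
parametrized by an affine morphism of finite type, and the requirements define
a closed subscheme.
\end{proof}

\section{The valuative criterion}\label{s:val}

\begin{lem}\label{algebra}
Let $t$ be a nonzerodivisor in a noetherian ring $A$.
\begin{enumerate}
\item If $A/tA$ is reduced, then $A$ is integrally closed in $A[1/t]$.
\item If $A$ is integrally closed in $A[1/t]$, then $A/tA$ has no embedded
primes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a/t^j$ is integral over $A$ and $j\ge1$, clearing denominators puts a
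power of $a$ in $tA$. So $a\in tA$, and we can lower $j$.

(2) Localize at an associated prime $\mathfrak p$ of $A/tA$. There is then
$x\in t^{-1}A$ with $x\notin A$ and $x\mathfrak p\subset A$. The module
$\mathfrak p$ is faithful, since it contains $t$, so
$x\mathfrak p\subset\mathfrak p$ would make $x$ integral. Hence $xy=1$ for
some $y\in\mathfrak p$. Then $\mathfrak p=yA$ has height at most one, and so
is minimal over $t$.
\end{proof}

\begin{prp}\label{valuative}
Let $R$ be a discrete valuation ring with uniformizer $t$ and fraction field
$K$, and let $f\colon C\to M$ be a stable map over $R$.
\begin{enumerate}
\item An isomorphism between the generic fibers of two models of $f$ extends
uniquely.
\item A model $\C_K$ of $f_K$ extends to a model over $R[t^{1/e}]$ for some
$e\geq1$. If $\C_K$ is a stable fibered surface, so is the extension.
\end{enumerate}
\end{prp}

\begin{proof}
By the \emph{normalization of $\Y$ in $\C_K$} we mean the relative spectrum of
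the integral closure of $\co_\Y$ in the direct image of $\co_{\C_K}$. Its
formation commutes with \'etale base change, and hence with strict
henselization. By Lemma~\ref{algebra}(1), applied on \'etale charts of $\Y$,
any model is the normalization of $\Y$ in its generic fiber. This proves (1).
We turn to (2), and denote special fibers by the subscript $0$.

\step{Step 1: the base change.}
Let $O$ be the strict henselization of $C$ at a generic point of $C_0$. It is
a discrete valuation ring with uniformizer $t$ and algebraically closed
residue field of characteristic $0$. So every finite extension of its fraction
field is obtained by adjoining a root of $t$.

Since $\C_K\to C_K$ is generically an isomorphism, $\C_K$ gives a
$C$-morphism $\spec O[1/t]\to\Y$. After a finite field extension this lifts to
$C\times_MZ$, which is finite over $C$. It therefore extends to
$\spec O[t^{1/e}]\to\Y$ for some $e$.

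Choose one $e$ which works for all components of $C_0$, and replace $R$ by
$R[t^{1/e}]$. For each component we now have a section
\[
\sigma\colon\spec O\to\Y\times_C\spec O
\]
whose generic fiber is $\C_K\times_C\spec O$.

\step{Step 2: the extension.}
Let $\C$ be the normalization of $\Y$ in $\C_K$. It is flat over $R$, with
generic fiber $\C_K$. It is finite over $\Y$, because $\C_K$ is reduced and a
discrete valuation ring of characteristic $0$ is excellent
\cite[IV, 7.8.3]{EGA}. We check that $\C_0$ is a model.

The algebra $\pi_*\co_\C$ is finite over $\co_C$ and lies in $\co_C[1/t]$.
Since $C_0$ is reduced, it equals $\co_C$ by Lemma~\ref{algebra}(1). By (B)
this gives (M2), and $\C_0\to C_0$ is a homeomorphism.

Each section $\sigma$ is finite, because $\Y\to C$ has finite diagonal, and
its source is normal. So it is the normalization of $\Y\times_C\spec O$ in its
generic fiber, that is, $\C\times_C\spec O=\spec O$. Thus $\C_0\to C_0$ is an
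isomorphism over the generic points of $C_0$, which gives (M3).

In particular $\C_0$ is generically reduced. It has no embedded points, by
Lemma~\ref{algebra}(2). So it is reduced, and geometrically reduced since the
characteristic is $0$. This is (M1).

\step{Step 3: fibered surfaces.}
The last assertion holds because $\F$ is open and closed in $\R$
(Proposition~\ref{clopen}) and $\spec R$ is connected.
\end{proof}

\section{Boundedness and projectivity}\label{s:bound}

\begin{prp}\label{bounded}
The stack $\F_S$ is of finite type.
\end{prp}

\begin{proof}
It is enough to show that the bundle $B=\bigoplus_i\co(b_i)$ has only finitely
many splitting types at geometric points of $\F_S$. These then lie in a
quasi-compact open substack of $\Bun$, and Proposition~\ref{algebraic}
applies.

The rank of $B$ is $n\deg\phi$. By the genus lemma,
\[
\sum_i(b_i+1)=\chi(\co_D)=n(1-g)+\tfrac1N\deg f^*\Lambda .
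\]
Both numbers are constant, as $S$ is connected. So we need only bound the
$b_i$ from above. Choose $a\ge0$ such that $E^\vee\otimes H^a$ is globally
generated on $Z$. We claim that $b_i\le ad$ for all $i$.

Otherwise $B(-m)$ has a nonzero section for $m=ad+1$. This section is a
nonzero homomorphism $E^\vee\to L^{-m}$ on $\C$. As $\C$ is reduced, it is
nonzero at the generic point of some component. Let $D'\subset D$ be an
integral curve dominating that component. On $D'$ we obtain a nonzero
homomorphism
\[
E^\vee\otimes H^a\longrightarrow L^{-m}\otimes H^a .
\]
The source is globally generated, because $D'$ maps to $Z$. The target has
negative degree, because on each component of $C$ we have $\deg L\ge1$ and
$\deg H\le d$. This is a contradiction.
\end{proof}

\begin{lem}\label{finite}
Over an algebraically closed field, only finitely many isomorphism classes of
stable fibered surfaces lie over a given stable map $f\colon C\to M$.
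\end{lem}

\begin{proof}
Each of them gives a section $\sigma$ of $\Y$ over $C\sm$. Fix one such
section $\sigma_0$, and a dense open $U\subset C\sm$ over which the finite
group scheme $G=\Aut(\sigma_0)$ is \'etale.

For any $\sigma$, the scheme $I=\Isom_U(\sigma_0,\sigma)$ is finite over $U$.
Its geometric fibers are torsors under those of $G$, since $\sigma$ and
$\sigma_0$ agree in $M$. Their length is thus locally constant and $U$ is
reduced, so $I$ is flat, and is a $G$-torsor. Twisting $\sigma_0$ by $I$
recovers $\sigma|_U$. By (E) there are finitely many possibilities for the
cover $I\to U$, and each carries finitely many $G$-actions. So there are
finitely many possibilities for $\sigma|_U$.

The section $\sigma|_U$ determines $\widetilde\C\to\Y$, which is the
normalization of $\Y$ in $U$. Over a node of $C$, the stack $\widetilde\C$ has
two reduced points $\G_1$ and $\G_2$. Each maps isomorphically to the reduced
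point of $\C$ below it, because the stabilizer preserves the branches. The
subalgebra $\co_\C\subset\co_{\widetilde\C}$ consists of the functions which,
at every node, match under the resulting $\Y$-isomorphism $\G_1\simeq\G_2$.
There are finitely many such isomorphisms, since $\G_1$ and $\G_2$ become
finite reduced schemes on an \'etale cover of $\Y$ of finite type.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
By Propositions~\ref{algebraic} and~\ref{bounded}, $\F_S$ is an algebraic
stack of finite type over $S$ with affine diagonal. The diagonal is proper by
Proposition~\ref{valuative}(1), hence finite. Finite group schemes in
characteristic $0$ are \'etale, so $\F_S$ is a separated Deligne--Mumford
stack. It is proper over $S$ by Proposition~\ref{valuative}(2).

The schemes $S$ cover $\K$. So $\F$ is a Deligne--Mumford stack proper over
$\K$, and therefore over $\bfq$ by (A). Its coarse space is proper over
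$\mathbf K$, with finite fibers by Lemma~\ref{finite}. It is thus finite over
$\mathbf K$, and hence projective.
\end{proof}

\section{Balanced fibered surfaces}\label{s:bal}

The following proposition completes the proof of Theorem~\ref{main}.

\begin{prp}
Let $\C\to T$ be a stable fibered surface over a noetherian scheme. The set
$T'\subset T$ of points with unbalanced geometric fiber is open and closed.
\end{prp}

\begin{proof}
Let $J$ be the complement of the unit section in the inertia stack of $\C$,
with its reduced structure. The inertia is finite and unramified, so $J$ is
finite over $\C$ and proper over $T$. A geometric point of $J$ is a node of a
fiber with a nontrivial element $h$ of its stabilizer. Hence $\Omega_{\C/T}$
pulls back to a vector bundle of rank $2$ on $J$, on which $h$ acts with
finite order. As $\det h$ is a root of unity, the locus $J'\subset J$ where
$\det h\ne1$ is closed. Its image is $T'$, which is therefore closed.

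It remains to show that $T'$ is stable under generization. We may assume that
$T=\spec A$, where $A$ is complete local with algebraically closed residue
field $k$, and that the closed point lies in $T'$. Take a point of $J'$ in the
closed fiber, and let $A'$ be the complete local ring of a chart of $\C$
there. Write $A'\otimes_Ak=k[[u,v]]/(uv)$, where $h$ multiplies $u$ and $v$ by
roots of unity $\alpha$ and $\beta$. None of $\alpha$, $\beta$, $\alpha\beta$
equals $1$.

Lift $u$ and $v$ to eigenvectors in $A'$. This gives an equivariant surjection
$A[[u,v]]\to A'$. By flatness and Nakayama's lemma its kernel is generated by
a lift $P$ of $uv$, which we may take to be an eigenvector with eigenvalue
$\alpha\beta$. Since $\alpha\beta\notin\{1,\alpha,\beta\}$, the series $P$ has
no constant or linear term.

So $u=v=0$ is a section over $T$, fixed by $h$. Along it $\Omega_{\C/T}$ is
free on $du$ and $dv$, and $\det h=\alpha\beta\ne1$. Hence $T'=T$.
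\end{proof}

\end{document}
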